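\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\defn}[1]{{\sf #1}}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Joins and paths in the Bruhat graph]{A note on joins in the weak order and paths in the Bruhat graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyer conjectured that the join of two biclosed sets of roots can be read off from directed paths in the Bruhat graph. We disprove this in type $\widetilde A_2$, and we prove it for every join that exists in the weak order of a crystallographic Coxeter group, in particular for all finite Weyl groups.
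\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank with positive roots $\Phi^+$, and write $t_\alpha$ for the reflection in a root $\alpha$. The \defn{weak order} on $W$ is given by inclusion of the inversion sets
$$N(w)=\{\alpha\in\Phi^+\mid w^{-1}\alpha\notin\Phi^+\}.$$
A set $A\subseteq\Phi^+$ is \defn{closed} if it contains every root that is a positive linear combination of two of its elements. It is \defn{biclosed} if $\Phi^+\setminus A$ is closed as well. The finite biclosed sets are exactly the inversion sets.

The \defn{Bruhat graph} has vertex set $W$ and an edge $x\to xt_\alpha$ with \defn{label} $\alpha\in\Phi^+$ whenever $\ell(x)<\ell(xt_\alpha)$. For $A\subseteq\Phi^+$ put
$$B(A)=\{\beta\in\Phi^+\mid \text{some directed path from $e$ to $t_\beta$ has all its labels in $A$}\}.$$
In 2011 Dyer proposed the following description of joins.

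\begin{conjecture}[Dyer, {\cite[Section 2.8]{Dye19}}]\label{conj}
If $A_1,A_2\subseteq\Phi^+$ are biclosed, then $B(A_1\cup A_2)$ is the smallest biclosed set containing $A_1$ and $A_2$.
\end{conjecture}

Biagioli and Perrone proved this for the types $A_n$ and $I_2(m)$ and verified it by computer for $F_4$ and $H_3$ \cite{BP25}. They also treated type $B_n$ \cite{BP26}. Dermenjian \cite{Der25} gave a second proof in type $A_n$. He showed that the operator $B$ is not idempotent in general, and that \emph{iterating} it produces $N(u\vee v)$ from $N(u)\cup N(v)$ whenever the join $u\vee v$ exists. We are not aware of a proof of the conjecture for the series $D_n$ and $E_n$, or of a result on a single application of $B$ for infinite irreducible groups of rank at least three.

We call $(W,S)$ \defn{crystallographic} if it is the Weyl group of a symmetrizable generalized Cartan matrix. This includes the finite and affine Weyl groups and all Coxeter groups with $m(s,s')\in\{2,3,\infty\}$ for $s\neq s'$. For all these groups one application of $B$ suffices, and the proof makes no use of a classification.

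\begin{theorem}\label{thm:main}
Let $(W,S)$ be crystallographic and let $U\subseteq W$ be a non-empty set that has a join $w$ in the weak order. Then
$$B\Big(\bigcup_{u\in U}N(u)\Big)=N(w).$$
\end{theorem}

The existence of the join in $W$ cannot be dropped. This is so even for affine groups, whose biclosed sets form a lattice by work of Barkley and Speyer \cite{BS23}. Recall that $(W,S)$ is \defn{simply laced} if $m(s,s')\le 3$ for all $s,s'\in S$.

\begin{theorem}\label{thm:false}
Conjecture \ref{conj} fails for two inversion sets in type $\widetilde A_2$. For a simply laced Coxeter system it holds if and only if $W$ is finite.
\end{theorem}

Among the finite irreducible Coxeter groups this leaves only $H_4$, which we do not decide (see Remark \ref{rem} and Corollary \ref{cor}).

One step of our proof resembles the method of Wegener and Yahiatene \cite[Proposition 2.2 and Lemma 2.3]{WY20}, which builds on \cite{BDSW14}. They view a reflection factorization as a walk in the Bruhat graph and remove its peaks one at a time inside cosets of dihedral subgroups, until the walk is directed. Such replacements create new labels, while Conjecture \ref{conj} prescribes the labels. We remove the valleys of a walk from $u$ to $v$ in the Cayley graph, and record how each new root is composed of the old ones (Proposition \ref{prop:valley}). A positivity property of inversion sets then turns this record into a directed path (Lemmas \ref{lem:positive} and \ref{lem:path}).

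\section{The proof}

Unless stated otherwise, $(W,S)$ is crystallographic. We refer to \cite{BB05,Hu90,Kac90} for the standard facts recalled here.

The group $W$ acts on a real vector space $V$ and preserves a symmetric bilinear form $(\cdot,\cdot)$. The simple roots $\alpha_s\in V$ are linearly independent and satisfy $(\alpha_s,\alpha_s)>0$, and $\Phi$ is the union of their orbits. For $\alpha\in\Phi$ we put $\alpha^\vee=2\alpha/(\alpha,\alpha)$, so that $t_\alpha x=x-(x,\alpha^\vee)\alpha$. We have $(\alpha,\beta^\vee)\in\ZZ$ for all $\alpha,\beta\in\Phi$. Each positive root is a non-negative integer combination of the $\alpha_s$, and its coroot is such a combination of the $\alpha_s^\vee$. The only roots proportional to $\alpha$ are $\pm\alpha$, and $s$ permutes $\Phi^+\setminus\{\alpha_s\}$.

We take $V$ large enough to contain a vector $\rho$ with $(\rho,\alpha_s)=1$ for all $s\in S$, and call $\hgt(x)=(\rho,x)$ the \defn{height} of $x$. The set of non-negative linear combinations of $A\subseteq V$ is denoted by $\cone(A)$.

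For $\alpha\in\Phi^+$ we have $\ell(x)<\ell(xt_\alpha)$ if and only if $x\alpha\in\Phi^+$. Hence a sequence $(a_1,\dots,a_k)$ of positive roots labels a directed path starting in $e$ if and only if all the roots
\begin{equation}\label{eq:gamma}
\gamma_j=t_{a_1}\cdots t_{a_{j-1}}a_j\qquad(1\le j\le k)
\end{equation}
are positive.

\begin{definition}
Let $A\subseteq\Phi^+$. A root $\beta\in\Phi^+$ is \defn{$A$-integral} if it can be written as a finite sum $\beta=\sum_{a\in A}c_a a$ such that the numbers
$$c_a\qquad\text{and}\qquad c_a^\vee=c_a\frac{(a,a)}{(\beta,\beta)}$$
are non-negative integers for all $a\in A$. The set $A$ is \defn{weakly positive} if $(x,x)>0$ for all non-zero $x\in\cone(A)$.
\end{definition}

Note that $\beta^\vee=\sum c_a^\vee a^\vee$. The same pair of integrality conditions appears in Kac's description of real roots \cite[Section 5.10]{Kac90}.

The next proof is the mirror image of the peak removal in \cite{WY20}. In this form the procedure is also known as subword reversing \cite{Deh11}, and the fact that $N(u\vee v)$ is the smallest closed set containing $N(u)\cup N(v)$ is due to Dyer \cite{Dye19}. What we need from it is the integrality.

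\begin{proposition}\label{prop:valley}
Let $A\subseteq\Phi^+$ and let $u,v\in W$ have a join $w$. If all roots in $N(u)\cup N(v)$ are $A$-integral, then so are all roots in $N(w)$.
\end{proposition}

\begin{proof}
To an edge $\{x,xs\}$ of the Cayley graph of $(W,S)$ with $\ell(x)<\ell(xs)$ we attach the root $x\alpha_s$, which is the only element of $N(xs)\setminus N(x)$. Call a walk from $u$ to $v$ in this graph \emph{admissible} if all its vertices lie below $w$ in the weak order and all its roots are $A$-integral. Descending from $u$ to $e$ and then ascending to $v$ gives an admissible walk.

Suppose that an admissible walk has a valley, that is, consecutive vertices $xs,x,xs'$ with $\ell(xs)=\ell(xs')=\ell(x)+1$. If $s=s'$, we delete $x$ and one copy of $xs$.

Let $s\ne s'$. Both $s$ and $s'$ lie below $x^{-1}w$. So $W'=\langle s,s'\rangle$ is finite, of order $2m$ say, and the coset $xW'$ is a $2m$-gon that lies below $w$ and has $x$ as its unique shortest vertex. We replace the two edges at $x$ by the other $2m-2$ edges of this polygon. Put $b=x\alpha_s$ and $b'=x\alpha_{s'}$. The root $\gamma$ of a new edge is the image under $x$ of a positive root of $W'$. Therefore
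$$\gamma=pb+qb',\qquad\text{where}\quad p,\quad q,\quad p^\vee=p\frac{(b,b)}{(\gamma,\gamma)},\quad q^\vee=q\frac{(b',b')}{(\gamma,\gamma)}$$
are non-negative integers. If $b=\sum c_aa$ and $b'=\sum d_aa$ are $A$-integral expressions, then $\gamma=\sum(pc_a+qd_a)a$ and
$$(pc_a+qd_a)\frac{(a,a)}{(\gamma,\gamma)}=p^\vee c_a^\vee+q^\vee d_a^\vee\in\ZZ.$$
Thus the new walk is again admissible.

Since $m\le6$, the vertex $x$ has been exchanged for at most $9$ longer vertices. In both cases the sum of the numbers $10^{\ell(w)-\ell(y)}$ over the vertices $y$ of the walk has decreased. After finitely many steps we reach an admissible walk without valleys. It ascends from $u$ to some $z$ and then descends to $v$. From $u,v\le z\le w$ we get $z=w$. Hence $N(w)$ consists of $N(u)$ and the roots of the ascending part, and these are all $A$-integral.
\end{proof}

\begin{lemma}\label{lem:positive}
The set $N(w)$ is weakly positive for every $w\in W$.
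\end{lemma}

\begin{proof}
Assume the contrary. Choose a point $x$ of the polytope $P=\{y\in\cone(N(w))\mid\hgt(y)=1\}$ at which $(x,x)$ is minimal, so that $(x,x)\le0$. Write $x=\sum_{\gamma\in I}c_\gamma\gamma$ with $I\subseteq N(w)$ and all $c_\gamma>0$. For $\gamma\in I$ the vector $z=\gamma-\hgt(\gamma)x$ has height $0$ and lies in the span of $I$. Hence $x+\varepsilon z\in P$ whenever $|\varepsilon|$ is small, and minimality forces $(x,z)=0$. This means
$$(x,\gamma)=\hgt(\gamma)(x,x)\le0\qquad\text{for all }\gamma\in I.$$
We have $\hgt(w^{-1}x)<0$. Let $g\in W$ be of minimal length with $\hgt(g^{-1}x)<0$. Then $g^{-1}\gamma$ is negative for some $\gamma\in I$, and so $\ell(t_\gamma g)<\ell(g)$. On the other hand
$$\hgt\big((t_\gamma g)^{-1}x\big)=\hgt(g^{-1}x)-(x,\gamma^\vee)\hgt(g^{-1}\gamma)\le\hgt(g^{-1}x)<0,$$
which contradicts the choice of $g$.
\end{proof}

We now construct the paths. The norm estimate in Case 2 below is modelled on a familiar argument for the positive roots of weakly positive unit forms, see \cite[Chapter 1]{Rin84}.

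\begin{lemma}\label{lem:path}
Let $A\subseteq\Phi^+$ be weakly positive and let $\beta\in\Phi^+$ be $A$-integral. Then $\beta\in B(A)$.
\end{lemma}

\begin{proof}
Call a sequence $(a_1,\dots,a_k)$ of positive roots \emph{adapted to $\beta$} if $t_{a_1}\cdots t_{a_k}=t_\beta$ and all the roots $\gamma_j$ in \eqref{eq:gamma} belong to $N(t_\beta)$. Such a sequence labels a directed path from $e$ to $t_\beta$. We show by induction on $\hgt(\beta)$, for all $A$ at once, that there is a sequence in $A$ adapted to $\beta$.

If $\beta$ is simple, then comparing heights in $\beta=\sum c_aa$ shows $\beta\in A$, and the sequence $(\beta)$ is adapted to $\beta$. So let $\beta$ be non-simple. As $(\beta,\beta)>0$, there is $s\in S$ such that the integer $\kappa=(\beta,\alpha_s^\vee)$ is positive. Then $\beta'=s\beta=\beta-\kappa\alpha_s$ is a positive root of smaller height. Put $t=t_\beta$ and $t'=t_{\beta'}$, so that $t=st's$. We claim that
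\begin{equation}\label{eq:inv}
sN(t')\cup\{\alpha_s,\ st'\alpha_s\}\subseteq N(t).
\end{equation}
Since $(\alpha_s,\beta')<0$, the root $t'\alpha_s$ is positive and different from $\alpha_s$. Hence $st'\alpha_s$ is positive. As $t$ interchanges $\alpha_s$ and $-st'\alpha_s$, both $\alpha_s$ and $st'\alpha_s$ lie in $N(t)$. Now let $\gamma\in N(t')$. Then $-t'\gamma\in N(t')$ as well, whereas $\alpha_s\notin N(t')$. Thus $s\gamma$ and $s(-t'\gamma)=-t(s\gamma)$ are both positive, that is, $s\gamma\in N(t)$. This proves \eqref{eq:inv}.

Fix an $A$-integral expression $\beta=\sum c_aa$. Let $c$ be the coefficient of $\alpha_s$ in it, with $c=0$ if $\alpha_s\notin A$, and put $c^\vee=c\,(\alpha_s,\alpha_s)/(\beta,\beta)$.

\smallskip
\emph{Case 1: $c=0$.} The set $A'=s(A\setminus\{\alpha_s\})$ consists of positive roots and is weakly positive, and $\beta'$ is $A'$-integral. By induction there is a sequence $(a_1',\dots,a_k')$ in $A'$ adapted to $\beta'$. Let $\gamma_1',\dots,\gamma_k'$ be its roots \eqref{eq:gamma}. The sequence $(sa_1',\dots,sa_k')$ lies in $A$, the product of its reflections is $st's=t$, and its roots \eqref{eq:gamma} are $s\gamma_1',\dots,s\gamma_k'$. By \eqref{eq:inv} it is adapted to $\beta$.

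\smallskip
\emph{Case 2: $c>0$.} Now $\alpha_s\in A$, and $y=\beta-c\alpha_s$ is a non-zero element of $\cone(A)$. Therefore
\begin{equation}\label{eq:norm}
0<(y,y)=(\beta,\beta)-c(\kappa-c)(\alpha_s,\alpha_s)=(\beta,\beta)\big(1-c^\vee(\kappa-c)\big).
\end{equation}
Here $c^\vee$ is a positive integer and $\kappa-c$ is an integer, so $\kappa\le c$. Replacing $c$ by $c-\kappa$ gives an expression for $\beta'$ with non-negative integer coefficients. It is $A$-integral, because $(\beta',\beta')=(\beta,\beta)$ and
$$(c-\kappa)\frac{(\alpha_s,\alpha_s)}{(\beta,\beta)}=c^\vee-(\alpha_s,\beta^\vee)\in\ZZ.$$
By induction there is a sequence $(a_1',\dots,a_k')$ in $A$ adapted to $\beta'$. Let $\gamma_1',\dots,\gamma_k'$ be its roots \eqref{eq:gamma}. The sequence $(\alpha_s,a_1',\dots,a_k',\alpha_s)$ lies in $A$, the product of its reflections is $t$, and its roots \eqref{eq:gamma} are
$$\alpha_s,\quad s\gamma_1',\quad\dots,\quad s\gamma_k',\quad st'\alpha_s.$$
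By \eqref{eq:inv} it is adapted to $\beta$.
\end{proof}

\begin{remark}\label{rem}
The sequences of labels constructed above are palindromes. The crystallographic hypothesis is used in an essential way only to deduce $\kappa\le c$ from \eqref{eq:norm}. In type $H_4$ this deduction is not available, since \eqref{eq:norm} is compatible with $c=c^\vee=1$ and $\kappa=(1+\sqrt5)/2$.
\end{remark}

The last lemma gives the easy inclusion $B(N(w))\subseteq N(w)$, which is known \cite{Der25}. We need it in a slightly more precise form. Its proof is valid in every Coxeter group.

\begin{lemma}\label{lem:cone}
If $a_1,\dots,a_k$ are the labels of a directed path from $e$ to $t_\beta$, where $\beta\in\Phi^+$, then $\beta=\sum_j\lambda_ja_j$ with all $\lambda_j>0$.
\end{lemma}

\begin{proof}
Put $x_j=t_{a_1}\cdots t_{a_j}$. With $\gamma_j$ as in \eqref{eq:gamma} we have $x_j^{-1}\rho=x_{j-1}^{-1}\rho-(\rho,\gamma_j^\vee)a_j$. Summing over $j$ yields
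$$(\rho,\beta^\vee)\beta=\rho-t_\beta\rho=\sum_j(\rho,\gamma_j^\vee)a_j,$$
and $(\rho,\gamma^\vee)>0$ for every positive root $\gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put $A=\bigcup_{u\in U}N(u)\subseteq N(w)$. If $\beta\in B(A)$, then $\beta\in\cone(N(w))$ by Lemma \ref{lem:cone}. Hence $w^{-1}\beta$ is negative and $\beta\in N(w)$.

Conversely, $U$ is finite, and each of its non-empty subsets has a join because it is bounded above \cite[Section 3.2]{BB05}. The elements of $A$ are $A$-integral. Applying Proposition \ref{prop:valley} repeatedly, we see that every root in $N(w)$ is $A$-integral. By Lemma \ref{lem:positive} the set $A$ is weakly positive, and Lemma \ref{lem:path} gives $N(w)\subseteq B(A)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:false}}]
Let $W$ be of type $\widetilde A_2$, with simple roots $\alpha_1,\alpha_2,\alpha_3$ such that $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-1$ for $i\ne j$. Put
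$$A_1=N(s_1)=\{\alpha_1\},\qquad A_2=N(s_2s_3)=\{\alpha_2,\ \alpha_2+\alpha_3\},\qquad A=A_1\cup A_2.$$
Every closed set containing $A$ contains $\alpha_1+\alpha_2$, and hence also the root
$$\beta=(\alpha_1+\alpha_2)+(\alpha_2+\alpha_3)=s_2s_1\alpha_3.$$
We show that $\beta\notin B(A)$.

To $y\in W$ we assign the triple $(h_1,h_2,h_3)$ with $h_i=\hgt(y\alpha_i)$. An edge with label $a$ ends in $y$ if and only if $ya$ is negative, and it then starts in $yt_a$. For $a\in A$ this reads as follows.
$$
\begin{array}{c|c|c}
a&\text{condition}&\text{triple of }yt_a\\ \hline
\alpha_1&h_1<0&(-h_1,\ h_1+h_2,\ h_1+h_3)\\
\alpha_2&h_2<0&(h_1+h_2,\ -h_2,\ h_2+h_3)\\
\alpha_2+\alpha_3&h_2+h_3<0&(h_1+2h_2+2h_3,\ -h_3,\ -h_2)
\end{array}
$$
The triple of $t_\beta$ is $(5,-7,5)$. Following all such edges backwards, we find exactly two maximal directed paths that end in $t_\beta$ and have their labels in $A$:
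\begin{gather*}
(2,5,-4)\xrightarrow{\ \alpha_1\ }(-2,7,-2)\xrightarrow{\ \alpha_2\ }(5,-7,5),\\
(2,2,-1)\xrightarrow{\alpha_2+\alpha_3}(4,1,-2)\xrightarrow{\ \alpha_1\ }(-4,5,2)\xrightarrow{\ \alpha_2\ }(1,-5,7)\xrightarrow{\alpha_2+\alpha_3}(5,-7,5).
\end{gather*}
Neither contains the triple $(1,1,1)$ of $e$. So $\beta\notin B(A)$, and the conjecture fails.

Now let $(W,S)$ be simply laced. If $W$ is finite, then all biclosed sets are inversion sets and all joins exist, so the conjecture follows from Theorem \ref{thm:main}.

If $W$ is infinite, then it has a standard parabolic subgroup of type $\widetilde A_n$ ($n\ge2$), $\widetilde D_n$ or $\widetilde E_n$. The roots of this subgroup are the vectors $\alpha+k\delta$, where $k\in\ZZ$, $\delta$ is the null root, and $\alpha$ runs through the underlying finite root system. Choose two adjacent simple roots $\alpha,\alpha'$ of the finite system and let $L$ be the span of $\alpha,\alpha',\delta$. Then $\Phi^+\cap L$ is a positive system of type $\widetilde A_2$ with simple roots $\alpha,\alpha',\delta-\alpha-\alpha'$. Let $A_1,A_2$ and $\beta$ be as above, taken in this system.

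Since $\Phi$ is countable, there is a linear form $\mu$ that vanishes on $L$ but on no root outside $L$. Put
$$A_i'=A_i\cup\{\gamma\in\Phi^+\mid\mu(\gamma)<0\}\qquad(i=1,2).$$
We have $\mu\le0$ on $A_i'$ and $\mu\ge0$ on $\Phi^+\setminus A_i'$, and $A_i$ is biclosed in $\Phi^+\cap L$. Hence $A_i'$ is biclosed in $\Phi^+$. As before, every closed set containing $A_1'\cup A_2'$ contains $\beta$.

Suppose that a directed path from $e$ to $t_\beta$ has its labels in $A_1'\cup A_2'$. Since $\mu(\beta)=0$, Lemma \ref{lem:cone} shows that $\mu$ vanishes on every label. So all labels lie in $A_1\cup A_2$. By the criterion \eqref{eq:gamma} they define a directed path from $e$ to $t_\beta$ in type $\widetilde A_2$, which we have excluded. Thus the conjecture fails for $W$.
\end{proof}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds for every finite Coxeter group that has no irreducible factor of type $H_4$.
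\end{corollary}

\begin{proof}
We have to show that $B(N(u)\cup N(v))=N(u\vee v)$ for all $u,v\in W$. The inclusion $\subseteq$ follows from Lemma \ref{lem:cone}. The other inclusion can be checked in each irreducible factor, because joins are formed factor by factor. The crystallographic factors are covered by Theorem \ref{thm:main}, and the factors of type $I_2(m)$ and $H_3$ by the results of \cite{BP25} quoted in the introduction.
\end{proof}

\end{document}
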